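\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\title{Discreteness of spectrum for magnetic Schr\"odinger operators:
a short proof of the Kondratiev--Shubin criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.~Kondratiev and M.~Shubin proved that a magnetic Schr\"odinger operator in
$\R^n$ has a discrete spectrum if an effective potential, formed from the
electric and magnetic fields, is bounded below and satisfies Molchanov's
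capacity condition. We give a short self-contained proof. It does not use
Molchanov's theorem, Maz'ya's capacitary inequalities, the Poincar\'e
inequality, extension operators or coverings. Instead, we cut a function at
half of its value at the center of a ball and integrate over the center.
The proof also replaces the dimensional constant $n-1$ in the effective
potential by~$1$.
\end{abstract}

\section{Introduction and main results}\label{S:intro}

\subsection{Notations and preliminaries}

Let $n\ge2$, and let $a_1,\dots,a_n\in\Lip_{loc}(\R^n)$ and
$V\in L^\infty_{loc}(\R^n)$ be real-valued. Put $\nabla_j=\partial_j+ia_j$ and
$\nabla_a=(\nabla_1,\dots,\nabla_n)$. We study the operator and the form
\[
H=H_{a,V}=-\sum_{j=1}^n\nabla_j^2+V,\qquad
h(u)=\int\bigl(|\nabla_au|^2+V|u|^2\bigr)\,dx .
\]
The domain of $H$ is $C_c^\infty=C_c^\infty(\R^n)$, whereas $h(u)$ makes sense
for all compactly supported $u$ in the Sobolev space $H^1$. We write
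$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of
$L^2(\R^n)$. For a function $\Lambda$, the inequality $H\ge\Lambda$ means that
$h(u)\ge\int\Lambda|u|^2dx$ for all $u\in C_c^\infty$. The spectrum of a
self-adjoint operator is \textit{discrete} if its resolvent is compact.

The magnetic field is the skew-symmetric matrix
$B_{jk}=\partial_ja_k-\partial_ka_j$; for $n=2$ it is identified with
$B_{12}$. For real skew-symmetric matrices put
$\langle A,B\rangle=\sum_{j<k}A_{jk}B_{jk}$ and
$|A|=\langle A,A\rangle^{1/2}$.

Let $K_r=\{y\in\R^n:|y|\le r\}$. The Wiener capacity of a compact set
$F\subset K_r$ is
\begin{equation}\label{E:cap}
\capa F=\inf\Bigl\{\int|\nabla\varphi|^2dy:\ \varphi\in\Lip_c(\Omega)
\text{ real},\ \varphi\ge1\text{ on }F\Bigr\}.
\end{equation}
Here $\Lip_c$ denotes Lipschitz functions with compact support, and
$\Omega=\R^n$ if $n\ge3$. If $n=2$, then $\Omega=\{|y|<R_0\}$ with a fixed
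$R_0$, and we only consider $r<R_0/2$. The capacity of $K_r$ is $c_nr^{n-2}$
for $n\ge3$ and $2\pi/\log(R_0/r)$ for $n=2$. In both cases, with $\mes$
denoting the Lebesgue measure,
\begin{equation}\label{E:ratio}
\frac{\capa K_r}{\mes K_r}\to+\infty\quad\text{as}\quad r\to0 .
\end{equation}

Let $c>0$. A function $W$ which is bounded below satisfies the
\textit{Molchanov condition} if for every sufficiently small $r>0$
\begin{equation}
\inf_F\Bigl\{\int_{K_r\setminus F}W(x+y)\,dy:\ \capa F\le c\capa K_r\Bigr\}
\to+\infty\quad\text{as}\quad x\to\infty,
\tag{$M_c$}
\end{equation}
where $F$ runs over compact subsets of $K_r$. Adding a constant to $W$ does
not affect $(M_c)$. All our functions $W$ will be locally integrable, so
restricting $F$ to the open ball would give the same infimum: replace $F$ by
$F\cap K_\rho$ and let $\rho\uparrow r$.

\subsection{Sufficient conditions}

The condition $W\to+\infty$ of K.~Friedrichs \cite{Friedrichs} makes the
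spectrum of $-\Delta+W$ discrete. A.~Molchanov \cite{Molchanov} showed that,
for $W$ bounded below, discreteness is equivalent to $(M_c)$ for some $c>0$.
J.~Avron, I.~Herbst and B.~Simon \cite{AHS}, A.~Dufresnoy \cite{Dufresnoy} and
A.~Iwatsuka \cite{Iwatsuka} found conditions under which a magnetic field
alone makes the spectrum discrete. V.~Kondratiev and M.~Shubin \cite{KS}
combined the two mechanisms.

To state their result, suppose for the moment that $B\in\Lip_{loc}$. Put
\begin{equation}\label{E:A}
A=\chi(|B|)\frac{B}{|B|},\qquad \chi(t)=\min\{1,\max\{0,2t-1\}\},
\end{equation}
with $A=0$ where $B=0$. Let $X$ be any measurable function such that
\begin{equation}\label{E:X}
\sum_{k=1}^n|\partial_kA_{kj}|\le X\quad\text{a.e.},\qquad j=1,\dots,n .
\end{equation}

\begin{theorem}\label{T:main}
Let $W$ be one of the following effective potentials.

\smallskip
$(a)$ $W=V+\delta\Lambda$, where $\delta\in[0,1)$ and $\Lambda$ is a real
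measurable function with $H_{a,0}\ge\Lambda$.

\smallskip
$(b)$ $W=V+\delta B$, where $n=2$ and $\delta\in(-1,1)$.

\smallskip
$(c)$ For $B\in\Lip_{loc}$, $\delta\in[0,1)$, $\eps>0$ and $N\ge1$,
\[
W=V+\frac{\delta}{N+\eps}\,|B|-\frac{n\delta}{4\eps(N+\eps)}\,X^2 .
\]

Suppose that $W$ is bounded below and satisfies $(M_c)$ for some $c>0$. Then
$H_{a,V}$ is bounded below and essentially self-adjoint, and its closure has a
discrete spectrum.
\end{theorem}

Parts $(a)$ and $(b)$ are Theorems 1.5 and 1.9 of \cite{KS}. Part $(c)$ with
$N=n-1$ is Theorem 1.12 there; we may take $N=1$ in every dimension. We work
in $\R^n$ throughout and do not discuss the extensions to manifolds given in
\cite[Sect.~6]{KS}.

The difficulty of the theorem lies in passing from $(M_c)$ to a bound for the
form $h$. We do this with the following inequality.

\begin{proposition}\label{P:key}
For $0\le W\in L^1_{loc}(\R^n)$ and $r>0$ define
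\begin{equation}\label{E:Wr}
W_r(x)=\frac1{\mes K_r}\,
\inf_F\Bigl\{\capa F+\int_{K_r\setminus F}W(x+y)\,dy\Bigr\},
\end{equation}
where $F$ runs over all compact subsets of $K_r$. Then
\begin{equation}\label{E:key}
\int W_r\,w^2\,dx\le2^{n+4}\int\bigl(|\nabla w|^2+Ww^2\bigr)\,dx,
\qquad 0\le w\in\Lip_c(\R^n).
\end{equation}
\end{proposition}

Under $(M_c)$ the function $W_r$ is \textit{pointwise} large near infinity if
$r$ is small. So \eqref{E:key} brings us back to the situation of Friedrichs.

\subsection{Earlier proofs}

In \cite{KS} the step just described is made by quoting Molchanov's theorem.
The shortest complete treatment of it that we know is due to V.~Maz'ya
\cite[Theorem 10.1.2, Lemma 12.1.1]{Mazya}. It was applied to magnetic
operators by Kondratiev, Maz'ya and Shubin
\cite[Lemmas 2.1, 2.2, Proposition 3.1]{KMS}; see also \cite{MS}. It has three
stages. First, a Poincar\'e inequality and an extension across the boundary
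give a capacitary inequality for functions which vanish on part of a cube or
ball (see \cite[Sect.~3]{MS2} for an explicit version). Next, this inequality
is applied to a truncation of the given function, at a level determined by an
average of that function. Finally, the local estimates are summed over a
covering.

We keep from Molchanov and Maz'ya the idea of taking a sublevel set for $F$.
The change is to use the level $w(x)/2$, where $x$ is the center of the ball,
and to integrate over $x$. The test function for $\capa F$ is then a cut-off
difference $w(x)-w(x+y)$, and the three stages are replaced by the inequality
\begin{equation}\label{E:shift}
\|w(\cdot+y)-w\|\le|y|\,\|\nabla w\| ,
\end{equation}
which follows by integrating $\nabla w$ along a segment. Up to its constant,
\eqref{E:key} can also be deduced from Maz'ya's estimates. It is this direct
derivation that we have not found in the literature.

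The derivation has several antecedents. E.~Lieb \cite{Lieb} averaged over
translations to obtain lower bounds in terms of measure. Comparison of values
at two points is used for the Fefferman--Phong inequality
\cite{Fefferman,Shen}. That a larger domain of integration can replace an
extension operator is noted in \cite{Gallagher}.

The other two ingredients are classical, and we prove them in full.
Section~\ref{S:self} is the Povzner--Wienholtz argument \cite{Wienholtz} (see
also \cite{Shubin} and \cite[Sect.~2]{KS}), arranged so that one identity gives
both self-adjointness and local compactness. Lemma~\ref{L:magn} is Iwatsuka's
identity \cite{Iwatsuka}, estimated with an operator norm instead of entry by
entry. This is what removes the factor $n-1$; related bounds with the sharp
constant were obtained by Y.~Colin de Verdi\`ere and F.~Truc
\cite[Sect.~4.3]{CT}.

Besides elementary Sobolev calculus we use only Rellich's theorem: a bounded
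set in $H^1(\R^n)$ whose elements are supported in a fixed ball is precompact
in $L^2(\R^n)$. The proof of Theorem~\ref{T:main} occupies
Sections~\ref{S:self}--\ref{S:suff}. Section~\ref{S:other} is not needed
for~it.

\section{Essential self-adjointness and compactness}\label{S:self}

Let $\varphi\in C_c^\infty$ be real, and let $u\in H^1_{loc}$ be such that the
distribution $Hu$ lies in $L^2_{loc}$. The Leibniz rule gives
\[
|\nabla_a(\varphi u)|^2=
\Real\bigl(\nabla_au\cdot\overline{\nabla_a(\varphi^2u)}\bigr)
+|u|^2|\nabla\varphi|^2 .
\]
Adding $V\varphi^2|u|^2$ and integrating by parts, we get
\begin{equation}\label{E:IMS}
h(\varphi u)=\Real(Hu,\varphi^2u)+\|u\nabla\varphi\|^2 .
\end{equation}

\begin{lemma}\label{L:self}
If $H\ge1$, then $H$ is essentially self-adjoint. If, moreover,
\[
\tau(R):=\sup\Bigl\{\int_{|x|>R}|u|^2dx:\ u\in C_c^\infty,\ h(u)\le1\Bigr\}
\to0\quad\text{as}\quad R\to\infty,
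\]
then the closure of $H$ has a discrete spectrum.
\end{lemma}

\textbf{Proof.} Let $u\in L^2$ be orthogonal to $HC_c^\infty$. In the sense of
distributions this means that
\[
\Delta u=-2i\dv(au)+(i\dv a+|a|^2+V)u .
\]
Thus $\Delta u\in H^{-1}_{loc}$, and for every real $\varphi\in C_c^\infty$
\[
\Delta(\varphi u)=\varphi\Delta u+2\dv(u\nabla\varphi)-u\Delta\varphi\in H^{-1}.
\]
By the Fourier transform, $\varphi u\in H^1$. Mollification extends the
inequality $h(v)\ge\|v\|^2$ to compactly supported $v\in H^1$, so
\eqref{E:IMS} gives $\|\varphi u\|\le\|u\nabla\varphi\|$. Taking
$\varphi(x)=\varphi_0(x/R)$ with $\varphi_0(0)=1$ and letting $R\to\infty$, we
find $u=0$.

So $H$ has a dense range. Since $\|Hv\|\ge\|v\|$, its inverse extends to a
bounded symmetric operator $G$ on $L^2$. The closure of $H$ is $G^{-1}$, which
is self-adjoint.

For $G$ to be compact it suffices that $S=\{u\in C_c^\infty:\|Hu\|\le1\}$ be
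precompact. If $u\in S$, then $\|u\|\le1$ and $h(u)\le1$. Fix
$\varphi\in C_c^\infty$ with $0\le\varphi\le1$ and $\varphi=1$ on $K_R$. By
\eqref{E:IMS}, $h(\varphi u)\le1+\sup|\nabla\varphi|^2$ on $S$. Since $a$ and
$V$ are locally bounded, $\varphi S$ is bounded in $H^1$, hence precompact in
$L^2$ by Rellich's theorem. Finally, $\|u-\varphi u\|^2\le\tau(R)$ on $S$, and
$\tau(R)\to0$. Therefore $S$ is totally bounded. $\square$

\section{Localization}\label{S:loc}

\textbf{Proof of Proposition \ref{P:key}.} The function $W_r$ is measurable,
being an infimum of continuous functions. Let
\[
\eta(y)=\min\{1,\max\{0,2-|y|/r\}\} .
\]
Then $\eta=1$ on $K_r$, $\eta=0$ outside $K_{2r}$, and
$\eta(y)+|y|\,|\nabla\eta(y)|\le2$ a.e. For each $x$ put
\[
F_x=\{y\in K_r:\ w(x+y)\le w(x)/2\},\qquad
g(x,y)=\eta(y)\bigl(w(x)-w(x+y)\bigr).
\]
On $F_x$ we have $2g(x,y)\ge w(x)$. So if $w(x)>0$, then $2g(x,\cdot)/w(x)$ is
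a test function for $\capa F_x$ in \eqref{E:cap}. On $K_r\setminus F_x$ we have
$2w(x+y)>w(x)$. Choosing $F=F_x$ in \eqref{E:Wr}, we obtain
\begin{equation}\label{E:point}
(\mes K_r)\,W_r(x)\,w(x)^2\le
4\int_{K_{2r}}|\nabla_yg(x,y)|^2dy+4\int_{K_r}(Ww^2)(x+y)\,dy .
\end{equation}
This is trivially true also if $w(x)=0$. Now
\[
\nabla_yg(x,y)=\bigl(w(x)-w(x+y)\bigr)\nabla\eta(y)-\eta(y)(\nabla w)(x+y),
\]
so by \eqref{E:shift}, for a.e.\ $y$,
\[
\|\nabla_yg(\cdot,y)\|\le\bigl(|y|\,|\nabla\eta(y)|+\eta(y)\bigr)\|\nabla w\|
\le2\|\nabla w\| .
\]
Integrating \eqref{E:point} over $x\in\R^n$ and using Fubini's theorem, we get
\[
(\mes K_r)\int W_r\,w^2dx\le
16\,(\mes K_{2r})\,\|\nabla w\|^2+4\,(\mes K_r)\int Ww^2dx .
\]
Since $\mes K_{2r}=2^n\mes K_r$, this implies \eqref{E:key}. $\square$

\medskip
\textbf{Proof of Theorem \ref{T:main}$(a)$.} Adding a constant to $V$, we may
assume that $W\ge1$. For $u\in C_c^\infty$ the inequality $H_{a,0}\ge\Lambda$
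gives
\begin{equation}\label{E:split}
h(u)\ge(1-\delta)\|\nabla_au\|^2+\int W|u|^2dx .
\end{equation}
In particular, $W\in L^1_{loc}$ and $H\ge1$.

The function $w=|u|$ is Lipschitz. Where $u\ne0$ we have
$\nabla w=\Real(\bar u\nabla_au)/|u|$, and a.e.\ on $\{u=0\}$ we have
$\nabla w=0$. Hence $|\nabla w|\le|\nabla_au|$ a.e.\ (the diamagnetic
inequality). By \eqref{E:key} and \eqref{E:split},
\[
\int W_r|u|^2dx\le\frac{2^{n+4}}{1-\delta}\,h(u).
\]

Fix a small $r$. For large $|x|$, the expression in braces in \eqref{E:Wr} is
at least $c\capa K_r$ for every $F$. Indeed, either $\capa F>c\capa K_r$, or
the integral is large by $(M_c)$. So $W_r(x)\ge c\capa K_r/\mes K_r$ for large
$|x|$, and
\begin{equation}\label{E:tail}
\limsup_{R\to\infty}\tau(R)\le
\frac{2^{n+4}\mes K_r}{(1-\delta)\,c\capa K_r}.
\end{equation}
By \eqref{E:ratio} the right-hand side tends to $0$ with $r$. Thus
$\tau(R)\to0$, and Lemma~\ref{L:self} applies. $\square$

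\section{Sufficient conditions}\label{S:suff}

To deduce $(b)$ and $(c)$ from $(a)$ we only need a suitable $\Lambda$. For a
matrix function $A$, let $\dv A$ be the vector with components
$\sum_j\partial_jA_{jk}$.

\begin{lemma}\label{L:magn}
Let $A$ be any real, skew-symmetric, locally Lipschitz matrix function with
$|A|\le1$. Then for all $u\in C_c^\infty$
\begin{equation}\label{E:magn}
\Bigl|\int\langle A,B\rangle|u|^2dx\Bigr|\le
\|\nabla_au\|^2+\int|\dv A|\,|u|\,|\nabla_au|\,dx .
\end{equation}
\end{lemma}

\textbf{Proof.} Since $[\nabla_j,\nabla_k]=iB_{jk}$ and $A$ is skew-symmetric,
we have a.e.
\[
\sum_{j,k}A_{jk}\,\partial_j(\bar u\,\nabla_ku)=
\sum_{j,k}A_{jk}\,\overline{\nabla_ju}\,\nabla_ku+i\langle A,B\rangle|u|^2 .
\]
The integral of the left-hand side is $-\int\bar u\,\dv A\cdot\nabla_au\,dx$.
The nonzero eigenvalues of the Hermitian matrix $iA$ come in pairs
$\pm\lambda$, so $2\lambda^2\le\sum_{j,k}A_{jk}^2=2|A|^2\le2$. Hence $A$ has
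operator norm at most $1$, and the sum on the right is at most
$|\nabla_au|^2$ in absolute value. $\square$

\medskip
\textbf{Proof of Theorem \ref{T:main}$(b)$.} With $A_{12}\equiv1$,
Lemma~\ref{L:magn} gives
\begin{equation}\label{E:two}
H_{a,0}\ge B\quad\text{and}\quad H_{a,0}\ge-B .
\end{equation}
Apply $(a)$ with $\Lambda=(\operatorname{sign}\delta)B$ and with $|\delta|$ in
place of $\delta$. $\square$

\medskip
\textbf{Proof of Theorem \ref{T:main}$(c)$.} If $\delta=0$, apply $(a)$ with
$\Lambda=0$. Otherwise $X$ is locally bounded, because $W$ is bounded below.
The matrix \eqref{E:A} is locally Lipschitz, and
\[
|A|\le1,\qquad \langle A,B\rangle=\chi(|B|)|B|\ge|B|-1,\qquad
|\dv A|^2\le nX^2 .
\]
The last integrand in \eqref{E:magn} is therefore at most
$\eps|\nabla_au|^2+nX^2|u|^2/(4\eps)$. Hence
\[
\int\Bigl(|B|-1-\frac{nX^2}{4\eps}\Bigr)|u|^2dx
\le(1+\eps)\|\nabla_au\|^2\le(N+\eps)\|\nabla_au\|^2 .
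\]
So $H_{a,0}\ge\Lambda:=(N+\eps)^{-1}\bigl(|B|-1-nX^2/(4\eps)\bigr)$. Since
$V+\delta\Lambda$ differs from $W$ by a constant, $(a)$ applies. $\square$

\section{Other results}\label{S:other}

The estimate \eqref{E:tail} allows $c$ to depend on $r$, provided that
$c(r)\capa K_r/\mes K_r$ is unbounded as $r\to0$. For $n\ge3$ this is the
condition $\limsup_{r\to0}r^{-2}c(r)=\infty$ found by Maz'ya and Shubin
\cite{MS}.

Theorem 1.13 of \cite{KS} also follows, with $\delta$ in place of
$\delta/(n-1)$.

\begin{corollary}
Let $B\in\Lip_{loc}$ and $|\nabla B|=o\bigl((1+|B|)^{3/2}\bigr)$ as
$x\to\infty$. If $V+\delta|B|$ is bounded below and satisfies $(M_c)$ for some
$\delta\in[0,1)$ and $c>0$, then the conclusion of Theorem~\ref{T:main} holds.
\end{corollary}

\textbf{Proof.} By the chain rule, \eqref{E:X} holds with
$X=C_n|\nabla B|/(1+|B|)$. Thus $X^2\le t|B|+C(t)$ for every $t>0$. Take
$\delta'\in(\delta,1)$, and choose first $\eps$ and then $t$ so small that
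$\delta'\bigl(1-nt/(4\eps)\bigr)\ge\delta(1+\eps)$. The potential in
Theorem~\ref{T:main}$(c)$ with parameters $\delta'$, $\eps$ and $N=1$ is then
at least $V+\delta|B|-\mathrm{const}$. So it is bounded below and satisfies
$(M_c)$. $\square$

\medskip
Finally, averaging over translations as in \cite{Lieb} gives the localization
theorem \cite[Theorem 1.1]{KS}, which goes back to Molchanov and Iwatsuka. Let
$\lambda_r(z)$ be the infimum of $h(u)$ over $u\in C_c^\infty$ with $\|u\|=1$
and support in $\{|x-z|<r\}$.

\begin{theorem}\label{T:loc}
Each of the following statements implies the others.

$(i)$ The conclusion of Theorem~\ref{T:main} holds for $H$.

$(ii)$ For every $r>0$, $\lambda_r(z)\to+\infty$ as $z\to\infty$.

$(iii)$ For some $r>0$, $\lambda_r(z)\to+\infty$ as $z\to\infty$.

$(iv)$ $H\ge\Lambda$ for some continuous $\Lambda$ tending to $+\infty$ at
infinity.

$(v)$ $H\ge\Lambda$ for some measurable $\Lambda$ tending to $+\infty$ at
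infinity.
\end{theorem}

\textbf{Proof.} If $(ii)$ fails, there are infinitely many normalized
$u_k\in C_c^\infty$ with disjoint supports and $h(u_k)\le C$. Then
$h(u)\le C\|u\|^2$ on their span, so $(i)$ fails by the min-max principle. The
implications $(ii)\Rightarrow(iii)$ and $(iv)\Rightarrow(v)\Rightarrow(iii)$
are immediate. In $(iv)$ we may assume $\Lambda\ge1$; then
$\tau(R)\le1/\inf_{|x|>R}\Lambda$, and Lemma~\ref{L:self} gives $(i)$.

It remains to derive $(iv)$ from $(iii)$. The function $\lambda_r$ is upper
semicontinuous and locally bounded. Choose a real $\varphi\in C_c^\infty$
supported in $\{|x|<r\}$, with $\|\varphi\|=1$. Write \eqref{E:IMS} for
$\varphi(\cdot-z)$ and integrate over $z$. For $u\in C_c^\infty$ this gives
\[
h(u)+\|\nabla\varphi\|^2\|u\|^2=\int h\bigl(\varphi(\cdot-z)u\bigr)\,dz
\ge\int(\lambda_r*\varphi^2)\,|u|^2dx .
\]
So $(iv)$ holds with $\Lambda=\lambda_r*\varphi^2-\|\nabla\varphi\|^2$.
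$\square$

\medskip
Together with \eqref{E:two}, this also yields \cite[Theorem 1.8]{KS}: if
$V+\delta B\to+\infty$ at infinity, then the values $\delta=\pm1$ are allowed in
Theorem~\ref{T:main}$(b)$.

\end{document}
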